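# Ideal separation from finite Rokhlin dimension, without averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sureshkumar and Vaidyanathan proved that if an exact, residually finite group acts on a C\*-algebra $A$ with finite Rokhlin dimension, then every ideal in the reduced crossed product by any subgroup comes from an invariant ideal of $A$. Their proof approximates the canonical conditional expectation by averaging over Rokhlin towers. We give a short proof, directly from the definition, that uses no averaging. Modulo the given ideal, each Rokhlin element separately annihilates a certain spectral cut-down. Since the Rokhlin elements sum to one, the cut-down lies in the ideal.

## 1. Introduction

As in [SV], groups are countable and discrete. Ideals are closed and two-sided. C\*-algebras need not be unital or separable.

Rokhlin dimension was introduced by Hirshberg, Winter and Zacharias [HWZ], and extended to residually finite groups by Szabó, Wu and Zacharias [SWZ]. We give a new proof of the following result.

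**Theorem A** (Sureshkumar–Vaidyanathan [SV, Theorem 5.6]). *Let $G$ be an exact, residually finite group, and let $\alpha$ be an action of $G$ on a C\*-algebra $A$ with $\dim_{\rm Rok}(\alpha)<\infty$. For every subgroup $H\le G$, every ideal of $A\rtimes_r H$ has the form $I\rtimes_r H$ for an $H$-invariant ideal $I$ of $A$.*

### Previous work

For actions with the Rokhlin property, ideal separation was known for finite groups (see [Si]) and for $\mathbb Z$ (Pasnicu and Phillips [PP]). Gardella, Hirshberg and Santiago [GHS] proved it for actions of compact abelian groups with finite Rokhlin dimension.

Let $E$ be the canonical conditional expectation onto $A$. Sierakowski [Si] showed that, for an exact action, ideal separation is equivalent to the inclusion $E(J)\subseteq J$ for every ideal $J$ of the crossed product. The proof in [SV], which is the only published proof of Theorem A that I know, obtains this inclusion from an approximation

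$$E(x)\approx\sum_i v_i^*xv_i. \tag{$*$}$$

The same kind of averaging underlies Suzuki's central freeness [Su], which Amrutam, Hirshberg and Seth [AHS] deduce from a pointwise, relative form of finite Rokhlin dimension.

To prove $(*)$, one first replaces $x$ by a finite Fourier sum $z$. The number of terms in $(*)$ then depends on $z$, so one must stop the error $x-z$ from accumulating in the sum. In [SV] this is done by lifting the towers to exactly orthogonal ones and using the uniform bound on the number of towers.

### What is new

Our proof does not establish $(*)$ or any substitute for it. It shows instead that

$$z=z^*\text{ a finite Fourier sum},\quad \operatorname{dist}(z,J)<\varepsilon\quad\Longrightarrow\quad (E(z)-\varepsilon)_+\in J.$$

The cut-down absorbs the error *before* anything is summed, and the only sum over Rokhlin elements that remains is a finite sum of zeros. Arbitrary self-adjoint lifts of these elements therefore suffice. Neither their number nor their norms matter.

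The contribution is this argument, whose ingredients are classical. Removing Fourier coefficients by compression goes back at least to Elliott [El] and Kishimoto [Ki]. Identity (2) below appears for Rokhlin projections in [Si]. The cut-down $(a-\varepsilon)_+$ is a standard device in Cuntz comparison. The final use of exactness is Sierakowski's argument, which we reproduce in full.

## 2. Definitions and standard facts

For an action $\alpha$ of $H$ on $A$, let $u_t$, $t\in H$, be the canonical unitary multipliers of $A\rtimes_r H$, so that $u_ta=\alpha_t(a)u_t$. The finite sums $\sum_t a_tu_t$ form a dense \*-subalgebra. The map $\sum_t a_tu_t\mapsto a_e$ extends to a faithful positive contraction $E:A\rtimes_rH\to A$ [BO, Proposition 4.1.9].

The action is *exact* if, for every invariant ideal $I$ of $A$, the canonical map

$$A\rtimes_rH\to(A/I)\rtimes_rH$$

has kernel $I\rtimes_rH$. A group is *exact* if all its actions are exact. Subgroups of exact discrete groups are exact [KW].

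For a C\*-algebra $C$, put $C_\infty=\ell^\infty(\mathbb N,C)/c_0(\mathbb N,C)$. It contains $C$ as the constant sequences. Homomorphisms and multipliers act termwise on sequences, and we keep the same symbols for them.

Let $\alpha$ be an action of $G$ on $A$, and let $D\subseteq A$ be a separable invariant C\*-subalgebra. Kirchberg's relative central sequence algebra is

$$F(D,A)=(A_\infty\cap D')\big/\{y\in A_\infty: yD=Dy=0\}.$$

It inherits the action $\alpha$. Its unit is represented by a sequential approximate unit of $D$, so every lift of the unit acts as the identity on $D$.

Let $K\le G$ have finite index. Following [SWZ] and [SV], we write $\dim_{\rm Rok}(\alpha,K)\le d$ if for every such $D$ there are equivariant completely positive contractive order zero maps

$$\varphi_0,\dots,\varphi_d:C(G/K)\to F(D,A)\qquad\text{with}\qquad\sum_{\ell=0}^d\varphi_\ell(1)=1.$$

Here $G$ acts on $C(G/K)$ by left translation, and *order zero* means orthogonality preserving. Finally, $\dim_{\rm Rok}(\alpha)=\sup_K\dim_{\rm Rok}(\alpha,K)$.

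## 3. The proof

We prove the following slightly more general statement.

**Theorem B.** *Let $\alpha$ be an action of a residually finite group $G$ on a C\*-algebra $A$. Suppose that $\dim_{\rm Rok}(\alpha,K)<\infty$ for each finite-index normal subgroup $K$ of $G$. Let $H\le G$, and let $J$ be an ideal of $B=A\rtimes_rH$.*

*(a) $E(J)\subseteq J$.*

*(b) If the action of $H$ on $A$ is exact, then $J=(J\cap A)\rtimes_rH$.*

Theorem A follows, since subgroups of exact groups are exact.

**Proof of (a).** Since $J$ is spanned by its positive elements, it suffices to treat $x\in J_+$. Given $\varepsilon>0$, choose a self-adjoint element

$$z=a+\sum_{t\in M}a_tu_t\qquad\text{with}\qquad\|x-z\|<\varepsilon,$$

where $M\subseteq H\setminus\{e\}$ is finite. Then $a=E(z)$ is self-adjoint. Let $D$ be the separable C\*-algebra generated by the $G$-orbits of $a$ and the $a_t$. We will show that $b=(a-\varepsilon)_+\in D$ belongs to $J$.

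Choose a finite-index normal subgroup $K$ of $G$ disjoint from $M$, and take maps $\varphi_\ell$ for $K$ and $D$ as in the definition. By normality, $ts\ne s$ for all $t\in M$ and $s\in G/K$. Writing $\delta_s$ for the indicator function of $s$, we get

$$\varphi_\ell(\delta_s)\,\alpha_t(\varphi_\ell(\delta_s))=\varphi_\ell(\delta_s)\,\varphi_\ell(\delta_{ts})=0.$$

Let $f_1,\dots,f_N\in A_\infty\cap D'$ be any self-adjoint lifts of the elements $\varphi_\ell(\delta_s)$, one for each pair $(\ell,s)$. Then

$$\sum_i f_i\,c=c,\qquad c\,f_i\,\alpha_t(f_i)=0\qquad(c\in D,\ t\in M). \tag{1}$$

In $B_\infty$ we have $f_ia_tu_tf_i=a_tf_i\alpha_t(f_i)u_t=0$ for $t\in M$, and hence

$$f_i\,z\,f_i=f_i\,a\,f_i. \tag{2}$$

Use a bar for images in $(B/J)_\infty$. Since $\bar x=0$, we have $\|\bar z\|<\varepsilon$, so (2) gives

$$\bar f_i\,\bar a\,\bar f_i=\bar f_i\,\bar z\,\bar f_i\le\varepsilon\,\bar f_i^{\,2}.$$

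For each fixed $i$, the self-adjoint elements $\bar f_i$ and $\bar a$ commute, so we may regard them as real-valued functions. The inequality says that $\bar f_i$ vanishes wherever $\bar a>\varepsilon$. In other words, $\bar f_i\,\bar b=0$. Summing over $i$ and using (1), we obtain $\bar b=0$.

Thus $\bar a\le\varepsilon1$ in the unitization. Since $\|E(x)-a\|<\varepsilon$, it follows that $0\le\overline{E(x)}\le2\varepsilon1$. As $\varepsilon$ was arbitrary and $B/J$ embeds in $(B/J)_\infty$, we conclude that $E(x)\in J$. $\square$

**Proof of (b).** The ideal $I=J\cap A$ of $A$ is $H$-invariant, and $I\rtimes_rH\subseteq J$. Let $\rho:B\to(A/I)\rtimes_rH$ be the canonical map, and let $E'$ be the canonical expectation on its range. Then $E'\rho=\rho E$, as one sees on finite sums.

If $x\in J_+$, then $E(x)\in I$ by (a), so $E'(\rho(x))=0$. Faithfulness of $E'$ gives $\rho(x)=0$, and exactness gives $x\in I\rtimes_rH$. Hence $J=I\rtimes_rH$. $\square$

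This completes the proof of Theorem A.

## 4. Comparison with other proofs

Apart from basic C\*-algebra theory, Section 3 uses only the standard properties of $E$ and the fact that exactness passes to subgroups. The proof in [SV] also relies on both. Its further ingredients compare with ours as follows.

| Ingredient in [SV] | In Section 3 |
|---|---|
| Reformulation of Rokhlin dimension by approximate towers in $A$, from [SWZ] | Not used |
| Projectivity of the cone over $C(G/K)$, to make the towers exactly orthogonal | Not used |
| Two perturbation estimates for square roots | No square roots are taken |
| A norm inequality for sums of compressions by orthogonal contractions | A finite sum of zeros is zero |
| Three linked tolerances, depending on the dimension and the Fourier support | One arbitrary $\varepsilon$ |
| A bound on the number of towers, uniform in $K$ | Not assumed |
| Sierakowski's criterion, quoted | The part needed is proved in (b) |

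Two other proofs can be assembled from known techniques.

The first carries out the averaging $(*)$ in a sequence algebra, or with Suzuki's contractive columns. This avoids some of the perturbation steps. One must still pass to square roots, lift them jointly so that $\|\sum_i v_i^*v_i\|$ is bounded independently of $z$, and estimate the resulting completely positive map. The cut-down removes these steps as well.

The second verifies Kishimoto's condition in every equivariant quotient of $A$. It then applies the theorem that this condition forces every nonzero ideal of the reduced crossed product to meet the coefficient algebra (see [KM]), followed by the criterion of [Si]. This moves the norm estimates into the quoted intersection theorem, which our proof does not need.

## 5. A by-product: proper outerness

This section is not needed for Theorem A. In [SV, Corollary 5.8], ideal separation is used to prove that the action is properly outer. That result assumes that $A$ is separable, $G$ is amenable, and every cyclic subgroup of $G$ is a retract of a finite-index subgroup. Using one Rokhlin element at a time removes both assumptions on $G$.

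**Proposition C.** *Let $G$ and $\alpha$ be as in Theorem B, and let $g\ne e$. Then $\alpha_g$ satisfies Kishimoto's condition: for every multiplier $m$ of $A$ and every nonzero hereditary C\*-subalgebra $C\subseteq A$,*

$$\inf\{\|h\,m\,\alpha_g(h)\|:h\in C_+,\ \|h\|=1\}=0.$$

**Proof.** Choose $0\ne c\in C_+$ and put $w=c\,m\,\alpha_g(c)\in A$. Let $D$ be the C\*-algebra generated by the $G$-orbits of $c$ and $w$. As in Section 3, there are self-adjoint $f_1,\dots,f_N\in A_\infty\cap D'$ satisfying (1) with $M=\{g\}$.

Since $\sum_if_ic=c$, some $f=f_i$ satisfies $fc\ne0$. Then $h=cf^2c$ is nonzero, and (1) gives

$$h\,m\,\alpha_g(h)=cf^2\,w\,\alpha_g(f^2c)=cf\,\bigl(w f\alpha_g(f)\bigr)\,\alpha_g(fc)=0.$$

Represent $f$ by a bounded self-adjoint sequence $(y_n)$ in $A$, and put $h_n=cy_n^2c\in C_+$. Then $\limsup_n\|h_n\|>0$ and $\|h_nm\,\alpha_g(h_n)\|\to0$. Pass to a subsequence on which $\|h_n\|$ is bounded away from zero, and normalize. $\square$

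In particular, $\alpha_g$ is outer when $A\ne0$. Indeed, if $\alpha_g=\operatorname{Ad}u$, then the infimum for $m=u^*$ equals $1$. For separable $A$, Kishimoto's condition is equivalent to proper outerness [OP, Theorem 6.6], so $\alpha$ is properly outer.
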